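\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\renewcommand{\O}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\Si}{\mathrm S}
\newcommand{\proet}{\text{\rm pro\'et}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
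\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\HTlog}{HTlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{The $p$-adic Corlette--Simpson correspondence beyond abeloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heuer, Mann and Werner showed that representations of the fundamental group of an abeloid variety correspond to pro-finite-\'etale Higgs bundles. We prove this for every smooth proper rigid space on which representations with semisimple monodromy have zero Higgs field. Over large base fields, we show that this condition is also necessary. For a smooth projective variety, the correspondence holds over every extension of the base field if and only if all linear representations of the topological fundamental group are virtually solvable. The main tool is a $p$-adic estimate for the eigenspaces of large Higgs fields.
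\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete algebraically closed extension $K$ of $\Q_p$. A Higgs bundle $(E,\theta)$ is called pro-finite-\'etale if $E$ is trivial on a pro-finite-\'etale cover. By a theorem of Heuer, Mann and Werner \cite[Theorem~1.1]{HMW}, on an abeloid variety these are equivalent to the continuous representations of the fundamental group. This article determines the smooth proper rigid spaces to which their theorem extends.

On any such space $X$, a lift to $B_{\mathrm{dR}}^+/\xi^2$ (which always exists) and an exponential for $K$ give Heuer's equivalence $\Si$ from $v$-vector bundles to Higgs bundles \cite{Heu25}. Representations form a full subcategory of $v$-vector bundles, so each has an associated Higgs bundle.

\begin{Theorem}\label{main}
Let $X$ be a connected smooth proper rigid space over $K$ with a base point $x$. Choose a lift of $X$ and an exponential. Consider the following statements.
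\begin{enumerate}[\rm(A)]
\item The functor $\Si$ restricts to an equivalence of categories
\[
\left\{\begin{array}{c}\text{finite-dimensional continuous}\\ \text{$K$-linear representations of $\pi_1(X,x)$}\end{array}\right\}
\cong
\left\{\begin{array}{c}\text{pro-finite-\'etale}\\ \text{Higgs bundles on $X$}\end{array}\right\}.
\]
\item Every such representation with semisimple monodromy has zero Higgs field.
\end{enumerate}
Then {\rm(B)} implies {\rm(A)}. If $K$ is large, then {\rm(A)} and {\rm(B)} are equivalent.
\end{Theorem}

A representation has \emph{semisimple monodromy} if the Zariski closure of its image has semisimple identity component. We call $K$ \emph{large} if it is spherically complete, $|K^\times|=\mathbb R_{>0}$, and its residue field is uncountable. Every $K$ has a large extension.

The Higgs field vanishes exactly when the $v$-vector bundle is analytic, so (B) does not depend on the choices. It holds if all continuous representations have virtually solvable image, because semisimple monodromy is then finite. Abeloids, whose fundamental group is abelian, are a special case.

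The background is the question, raised by Faltings \cite{Fal} and in this generality by Heuer \cite{Heu25}, of which Higgs bundles come from representations. Statement (A) is the only possible answer that depends on the vector bundle $E$ alone (Remark~\ref{scaling}).

\paragraph{The case of projective varieties.}
If $X$ is projective, then (B) is a topological condition. Choose a model $X_k$ over a countable algebraically closed subfield $k\subseteq K$ and an embedding $k\subseteq\C$. Put $\Gamma=\pi_1(X_k(\C))$.

\begin{Theorem}\label{proj}
For a connected smooth projective variety $X$ over any $K$, condition {\rm(B)} is equivalent to:
\begin{enumerate}
\item[\rm(C)] Every finite-dimensional complex representation of $\Gamma$ has virtually solvable image.
\end{enumerate}
Hence {\rm(A)} holds over every complete algebraically closed extension of $K$ if and only if {\rm(C)} holds.
\end{Theorem}

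For example, (A) holds for smooth ample complete intersections of dimension at least two in abelian varieties. By Campana's results \cite{Cam}, it also holds for all special varieties, which include those of Kodaira dimension zero.

\paragraph{Spectral families.}
Heuer's construction places the $v$-vector bundles $\Si^{-1}(E,t\theta)$, $t\in K$, in an analytic family $(V_z)_{z\in Z}$. Here $Z$ is a connected rigid group that is \'etale over $\G_a$. We call this the \emph{spectral family} of $(E,\theta)$. The necessity of (B) rests on the following result, which holds for every $X$ as in Theorem~\ref{main}. A representation is \emph{strongly irreducible} if it is irreducible on every open subgroup of finite index.

\begin{Theorem}\label{key}
Let $K$ be large and let $(E,\theta)$ be the Higgs bundle of a strongly irreducible representation. If $V_z$ comes from a representation for every $z\in Z(K)$, then $\theta$ is scalar, that is, $\theta=\mathrm{id}_E\otimes\eta$ for a global $1$-form $\eta$.
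\end{Theorem}

The nilpotent case already gives explicit counterexamples to (A).

\begin{Corollary}\label{curves}
Let $K$ be large and let $X$ be a smooth projective curve of genus at least two. Then some nilpotent Higgs field on $\O_X^3$ does not come from a representation. Moreover, the class of Higgs bundles that come from representations is not stable under scaling by $K^\times$.
\end{Corollary}

\paragraph{Proof strategy.}
If $E$ is pro-finite-\'etale, then $(E,t\theta)$ comes from a representation for small $t$. Under (B), this forces a structure on $(E,t\theta)$ that does not depend on $t$, and (A) follows.

The converse is the harder direction. We first show that (A) forces whole spectral families to consist of representations. Near the boundary of $Z$, distinct eigenvalues of the Higgs field are far apart. We prove that the projectors onto its generalised eigenspaces are then bounded by a constant depending only on $p$ and the rank. The maximum principle on $Z$ carries this bound back to the given representation. The projectors therefore stay bounded near the branch locus of the spectral cover, and strong irreducibility implies that there is only one eigenvalue. Liouville's theorem removes the nilpotent part.

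For Theorem~\ref{proj}, we combine Theorem~\ref{main} with the complex Corlette--Simpson correspondence and a count of $\ell$-adic companions.

\paragraph{The role of the base field.}
Largeness ensures that every Berkovich point of $Z$, over a small field of definition, is the image of a $K$-point. We do not prove that (A) implies (B) over small fields such as $\C_p$. Likewise, Corollary~\ref{curves} makes no claim about Faltings' question over $\C_p$.

\paragraph{Related work.}
Besides abeloids, the essential image was described for line bundles by Heuer \cite{Heu22}. Heuer--Werner--Zhang \cite{HWZ} extended the abeloid theorem to principal bundles, and Solovera e Nery \cite{Sol} treated unipotent objects. For curves over $\overline\Q_p$, Xu \cite{Xu} characterised the image by a condition on reductions, extending work of Deninger--Werner \cite{DW}. Xu--Zhu \cite{XZ} showed that on a curve of genus at least two, a semistable Higgs bundle of rank two and degree zero with non-zero nilpotent Higgs field comes from a representation for a suitable lift.

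Several of our tools have precedents. Openness of the locus of representations on curves is due to Heuer--Xu \cite{HX}, and it is combined with scaling in \cite{XZ}. The group $Z$ is extracted from \cite[\S3]{Heu25}. The estimate in \S\ref{s:estimate} is modelled on Simpson's main estimate and Mochizuki's asymptotic decoupling \cite{Moc}, although its proof is different. The counting in \S\ref{s:proj} follows Esnault--Groechenig \cite{EG} and de Jong--Esnault \cite{dJE}.

\section{Preliminaries on $v$-vector bundles}

Throughout, $X$ is a connected smooth proper rigid space over $K$, with a fixed lift and a fixed exponential. We write $\pi=\pi_1(X,x)$ and $\Om=\Omega^1(-1)$. Representations of $\pi$ are continuous, finite-dimensional and $K$-linear. We identify vector bundles on $X_v$ and on $X_\proet$, and write $\nu^*$ for pullback from $X_{\text{\'et}}$.

\subsection{Pro-finite-\'etale vector bundles}\label{s:pfe}

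Let $\wt X\to X$ be the universal pro-finite-\'etale cover, a $\pi$-torsor. We recall from \cite[Proposition~2.4, Theorem~2.9]{HMW} that
\[
\O(\wt X)=K,\qquad H^1_v(\wt X,\O)=0,\qquad H^1_v(\wt X,\mu_m)=0\quad(m\ge1).
\]
Descent gives an exact tensor equivalence $\rho\mapsto V_\rho$ from representations to the $v$-vector bundles that are trivial on $\wt X$. These are called pro-finite-\'etale. The inverse is $V\mapsto V(\wt X)$.

It follows that being pro-finite-\'etale is stable under extensions and can be checked on a finite \'etale cover. By the Kummer sequence, a $v$-line bundle is pro-finite-\'etale if some positive power of it is.

We also use the exact sequence \cite[Theorem~1.3]{Heu22}, valid for every smooth rigid space $Y$,
\begin{equation}\label{htlog}
0\to\Pic_{\mathrm{an}}(Y)\to\Pic_v(Y)\xrightarrow{\HTlog}H^0(Y,\Om).
\end{equation}

\begin{Lemma}\label{bc}
Let $K'$ be a complete algebraically closed extension of $K$.
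\begin{enumerate}[\rm(i)]
\item The universal cover of $X_{K'}$ is $\wt X\times\Spa(K')$.
\item A $v$-vector bundle $V$ on $X$ is pro-finite-\'etale if and only if $V_{K'}$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Connected covers of $X$ stay connected over $K'$, so we must show that every finite \'etale cover of $X_{K'}$ descends to $K$. As a diamond, $\Spa(K')$ is a cofiltered limit of connected rational subsets $T$ of polydiscs over $K$: take the neighbourhoods of the points defined by finite tuples in $\O_{K'}$. By \cite[Proposition~11.23]{Sch17}, the cover spreads out to a finite \'etale cover $Y\to X\times T$.

Let $Y_0$ be its fibre at a $K$-point of $T$, and let $I\to X\times T$ be the finite \'etale space of isomorphisms $Y\cong Y_0\times T$. Since $I\to T$ is smooth and proper, its Stein factorisation $T'\to T$ is finite \'etale. The identity of $Y_0$ shows that $I\to X\times T'$ has degree one over some connected component of $T'$. This component surjects onto $T$, so the given $K'$-point lifts to it. Hence our cover is isomorphic to $Y_{0,K'}$.

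(ii) Choose an affinoid perfectoid cover $Y^0\to\wt X$ on which $V$ is free, and an affinoid perfectoid cover $Y^1$ of $Y^0\times_{\wt X}Y^0$. Then $V(\wt X)$ is the kernel of a map of Banach spaces $V(Y^0)\to V(Y^1)$. This kernel commutes with $\widehat\otimes_KK'$. Indeed, one may replace $K'$ by its closed subspaces of countable type, which are finite-dimensional or isomorphic to $c_0(K)$. Thus $V_{K'}(\wt X_{K'})=V(\wt X)\widehat\otimes_KK'$. If $V_{K'}$ is pro-finite-\'etale, the map $V(\wt X)\otimes_K\O\to V|_{\wt X}$ therefore becomes an isomorphism on a $v$-cover, so it is one. The converse is clear.
\end{proof}

\subsection{Families}

Let $T$ be a rigid space over $K$ and $\cV$ a $v$-vector bundle of rank $n$ on $X\times T$. Let $T^{\mathrm{rep}}\subseteq|T|$ be the set of points whose rank one generalisation is the image of a geometric point $\Spa(C,\O_C)\to T$ with pro-finite-\'etale fibre. By Lemma~\ref{bc}, the choice of this geometric point does not matter.

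\begin{Proposition}\label{open}
The set $T^{\mathrm{rep}}$ is open. There is a $v$-vector bundle $\cW$ on $T^{\mathrm{rep}}$ with an action of $\pi$ and an equivariant isomorphism $\cV|_{\wt X\times T^{\mathrm{rep}}}\cong\pr^*\cW$.
\end{Proposition}

\begin{proof}
For every affinoid perfectoid $S$ over $K$ we have almost equalities
\begin{equation}\label{kun}
H^0_v(\wt X\times S,\O^+/p)\overset{a}{=}\O^+(S)/p,\qquad H^1_v(\wt X\times S,\O^+/p)\overset{a}{=}0.
\end{equation}
For $S=\Spa(K)$, this follows from the Primitive Comparison Theorem \cite[Theorem~5.1]{Sch13} by passing to the limit over finite \'etale covers. In general, compute the cohomology of $\wt X$ with an affinoid perfectoid hypercover. Taking the product with $S$ almost tensors the resulting complex with the flat $\O_K/p$-module $\O^+(S)/p$. By d\'evissage, \eqref{kun} gives $\O(\wt X\times S)=\O(S)$.

Take a point of $T^{\mathrm{rep}}$ and lift it to an affinoid perfectoid $S\in T_\proet$. Write a geometric point above it as $\Spa(C,C^+)=\varprojlim S_i$, where the $S_i\to S$ are its affinoid \'etale neighbourhoods. Choose a quasi-pro-\'etale cover $Y\to\wt X\times S$ by a strictly totally disconnected space. Then $\cV$ is free on $Y$, so it is given by a cocycle $c\in\GL_n(\O(R))$ on the qcqs perfectoid space $R=Y\times_{\wt X\times S}Y$. Let $Y_i,R_i$ be the base changes to $S_i$, with limits $Y_\infty,R_\infty$.

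The rings $\O(Y_\infty)$ and $\O(R_\infty)$ do not change if we replace $C^+$ by $\O_C$. So by assumption there is $a\in\GL_n(\O(Y_\infty))$ with $p_2^*(a)^{-1}\,c\,p_1^*(a)=1$. Approximate $a$ closely by a matrix $a_i$ over $\O(Y_i)$. After increasing $i$, the matrix $a_i$ is invertible and
\[
p_2^*(a_i)^{-1}\,c\,p_1^*(a_i)\in1+pM_n(\O^+(R_i)),
\]
because these conditions hold on quasi-compact open sets containing the images of the limits. Hence $\cV$ has an $\O^+$-lattice $\cV^+$ on $\wt X\times S_i$ such that $\cV^+/p$ is free.

By \eqref{kun}, the maps $H^0(\cV^+/p^{j+1})\to H^0(\cV^+/p^j)$ are almost surjective. Lifting successively with summable losses, we find that $p^{1/2}$ times a basis of $\cV^+/p$ lifts to $H^0(\cV^+)$. These lifts form a basis of $\cV$ on $\wt X\times S_i$. The image of $S_i$ in $T$ is open, so $T^{\mathrm{rep}}$ is open. Since $\O(\wt X\times S')=\O(S')$ for all affinoid perfectoid $S'$, the sheaf $\cW=\pr_*(\cV|_{\wt X\times T^{\mathrm{rep}}})$ has the required properties.
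\end{proof}

\section{The spectral family of a Higgs bundle}

We now describe the family $(V_z)$ and show what (A) implies about it.

\subsection{Recollections on the $p$-adic Simpson correspondence}

Let $(E,\theta)$ be a Higgs bundle. Let $B\subseteq\End(E)$ be the commutative coherent $\O_X$-algebra generated by the image of $\theta\colon\Om^\vee\to\End(E)$. Write $\tau\in H^0(X,B\otimes\Om)$ for the tautological section and $\cB=\nu^*B$. Let $\mathbf{Pic}_\cB$ be the Picard sheaf of invertible $\cB$-modules on $X_\proet$ \cite[Definition~2.2]{Heu25}. A section of it over a smooth rigid space $T$ is represented, \'etale locally on $T$, by an invertible $\cB$-module on $(X\times T)_\proet$. We use the following results of \cite{Heu25}.

\begin{enumerate}[(H1)]
\item An invertible $\cB$-module $M$ has an invariant $\HTlog(M)\in H^0(X,B\otimes\Om)$, extending \eqref{htlog}. It is local on $X$ and functorial in $B$. The lift of $X$ gives a map $s\colon H^0(X,N\otimes\Om)\to H^1_\proet(X,\nu^*N)$, functorial in the coherent module $N$ (\emph{loc.\ cit.}, \S2).

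\item The sheaf
\[
P=\{(t,M)\in\G_a\times\mathbf{Pic}_\cB\mid M=\exp(t\,s(\tau))\text{ in }\mathbf{Pic}_\cB[\tfrac1p]\}
\]
is a rigid group. The projection $h\colon P\to\G_a$ is an \'etale torsor under the discrete group $\Lambda$ of invertible $B$-modules of $p$-power order, and $\HTlog(M)=t\tau$ (\emph{loc.\ cit.}, Theorem~3.2, pulled back along $t\mapsto t\tau$).

\item The exponential of $K$ induces a functorial continuous section $\mathrm{Exp}_G\colon\operatorname{Lie}G\to G(K)$ of the logarithm for commutative rigid groups $G$ with $p$-divisible identity component \cite[Theorem~6.12]{HWZ}. We have $\Si^{-1}(E,\theta)=\nu^*E\otimes_\cB M$, where $(1,M)=\mathrm{Exp}_P(1)$. The functor $\Si$ is an exact tensor equivalence, natural in $X$ and its lift (\cite[Theorems~3.22 and~5.1]{Heu25}).
\end{enumerate}

Finite \'etale covers lift uniquely, so $\Si$ commutes with pullback to them.

\begin{Definition}
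Let $Z$ be the identity component of $P$. For $z=(t,M_z)\in Z(K)$, put
\[
V_z=\nu^*E\otimes_\cB M_z .
\]
This is a $v$-vector bundle with an action of $B$. The $V_z$ form the \emph{spectral family} of $(E,\theta)$.
\end{Definition}

\'Etale locally on $Z$, the $V_z$ are the fibres of a $v$-vector bundle on the product with $X$. For $r\in|K^\times|$, let $\mathbb B_r\subseteq\G_a$ be the closed disc of radius $r$, and let $Z_r$ be the identity component of $h^{-1}(\mathbb B_r)$.

\begin{Lemma}\label{Z}
\begin{enumerate}[\rm(i)]
\item The map $Z_r\to\mathbb B_r$ is a finite \'etale cover with exactly one point above the Gauss point. Every component of $h^{-1}(\mathbb B_r)$ is a $\Lambda$-translate of $Z_r$, and $Z=\bigcup_rZ_r$.
\item There is a continuous section $e\colon K\to Z(K)$ of $h$ with $e(0)=0$ such that
\[
\Si(V_z)\cong(E\otimes_BM_{z-e(t)},\,t\theta)\qquad\text{for all }z\in Z(K),\ t=h(z).
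\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The disc $\mathbb B_r$ is qcqs and $\Lambda$ is a torsion group, so the torsor $h^{-1}(\mathbb B_r)$ is induced from a finite subgroup. Its components are thus finite \'etale covers of $\mathbb B_r$, permuted transitively by $\Lambda$. The union of the $Z_r$ is connected, and it meets each $h^{-1}(\mathbb B_r)$ in a union of components. Hence it equals $Z$.

The group $Z_r(K)$ acts transitively on the closed points of the canonical reduction of the affinoid $Z_r$. This reduction is therefore smooth. As it is connected, it is irreducible. So the Shilov boundary of $Z_r$, which is the preimage of the Gauss point, is a single point.

(ii) Multiplication by $p$ maps $Z_r$ onto $Z_{|p|r}$, since it is a map of connected finite \'etale covers over an isomorphism of discs. Thus $Z$ is $p$-divisible, and we take $e=\mathrm{Exp}_Z$. For $t\neq0$ and $\zeta\in\Lambda$, the Higgs bundle $(E\otimes_BM_\zeta,t\theta)$ has the same algebra $B$, with tautological section $t\tau$. By (H3) and the functoriality of $\mathrm{Exp}$, it corresponds to $\nu^*E\otimes_\cB M_{\zeta+e(t)}$. For $t=0$ we use that $\Si^{-1}(F,0)=\nu^*F$ for every vector bundle $F$.
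\end{proof}

For $\eta\in H^0(X,\Om)$ put $L_\eta=\Si^{-1}(\O,\eta)$. Then $\HTlog(L_\eta)=\eta$, and a bundle $F$ with scalar Higgs field $\eta$ corresponds to $\nu^*F\otimes L_\eta$.

\begin{Lemma}\label{small}
\begin{enumerate}[\rm(i)]
\item If $E$ is pro-finite-\'etale, then so is $\Si^{-1}(E,t\theta)$ for all sufficiently small $t$.
\item Every $L_\eta$ is pro-finite-\'etale.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), apply Proposition~\ref{open} on an \'etale neighbourhood of $0\in Z$ and use the continuity of $e$. For (ii), the power $L_\eta^{p^N}=L_{p^N\eta}$ is pro-finite-\'etale for large $N$ by (i).
\end{proof}

\subsection{Large base fields}

\begin{Lemma}\label{points}
Let $K$ be large, and let $K_0\subseteq K$ be a complete algebraically closed subfield with a countable dense subset. If $T$ is \'etale over the affine line over $K_0$, then every rank one point of $T$ is the image of a $K$-point.
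\end{Lemma}

\begin{proof}
As $K$ is algebraically closed, it suffices to treat the affine line. A rank one point is given by a nested sequence of discs with centres $a_i\in K_0$ and radii $r_i$. Put $r=\inf r_i$. By spherical completeness, some $b\in K$ lies in all these discs. If $r=0$, then $b$ is the required point.

If $r>0$, the closed disc of radius $r$ about $b$ is a disjoint union of uncountably many open discs of radius $r$. Only countably many of them meet $K_0$, so choose $t$ in another one. Then for all $a\in K_0$,
\[
|t-a|=\max(|a-b|,r)=\inf_i\max(|a-a_i|,r_i).
\]
Thus $t$ lies over the given point.
\end{proof}

If $V_z$ is pro-finite-\'etale, let $\rho_z$ be the representation on $W_z=V_z(\wt X)$. A point $\wt y\in\wt X(K)$ above $y\in X(K)$ identifies $W_z$ with the fibre of $V_z$ at $y$. A section $b$ of $B$ near $y$ therefore gives an endomorphism $b(\wt y)$ of $W_z$.

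\begin{Proposition}\label{large}
Let $K$ be large.
\begin{enumerate}[\rm(i)]
\item If all $V_z$, $z\in Z(K)$, are pro-finite-\'etale, then $z\mapsto\tr(b(\wt y)\rho_z(g))$ is an analytic function on $Z$, for all $b,\wt y$ as above and all $g\in\pi$.
\item If {\rm(A)} holds and $E$ is pro-finite-\'etale, then all $V_z$ are pro-finite-\'etale.
\end{enumerate}
\end{Proposition}

\begin{proof}
The data $X,E,\theta$ are described by finitely many power series, so they descend to a subfield $K_0$ as in Lemma~\ref{points}. Lifts form a torsor under $H^1(X,\Om^\vee)$, so after enlarging $K_0$ the lift descends too. Let $X_0$ be the model of $X$, and let $Z'$ be the group defined like $Z$, but over $K_0$.

The equation in (H2) is preserved by base change, which gives a homomorphism $Z'_K\to Z$ over $\G_a$. For $r\in|K_0^\times|$, it restricts to a map $Z'_{r,K}\to Z_r$ of connected finite \'etale covers of $\mathbb B_r$, which is surjective. For $w\in Z'(K)$, write $V_w$ for the bundle attached to its image in $Z$. There is an \'etale cover $T\to Z'$ and a $v$-vector bundle $\cV$ on $X_0\times T$ whose fibres at $K$-points are the $V_w$. By Lemma~\ref{bc}, whether $V_w$ is pro-finite-\'etale depends only on the image of $w$ in $|Z'|$.

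(i) By Lemma~\ref{points} we have $T^{\mathrm{rep}}=T$. Proposition~\ref{open} and base change give a $v$-vector bundle $\cW$ on $T_K$ with an action of $\pi$. Restriction along $\wt y$ identifies $\cW$ with $\cV|_{\{y\}\times T_K}$, so $b$ also acts on $\cW$. The trace of $b\circ g$ is a section of the $v$-structure sheaf of the smooth space $T_K$, hence an analytic function. Its value at a point above $z$ is $\tr(b(\wt y)\rho_z(g))$. It therefore descends along the \'etale cover $T_K\to Z$.

(ii) Let $\zeta\in Z(K)$ with $h(\zeta)=0$. Lift it to $\zeta'\in Z'_r(K)$ for some $r\in|K_0^\times|$. Choose $t\in K$ above the Gauss point of radius $r$ over $K_0$, and lift $e(t)$ to $w\in Z'(K)$. The points $w$ and $w+\zeta'$ lie in the same translate of $Z'_r$, and both lie above this Gauss point. By Lemma~\ref{Z}(i) over $K_0$, they have the same image in $|Z'|$.

By (A), the bundle $V_{e(t)}=\Si^{-1}(E,t\theta)$ is pro-finite-\'etale. Hence so is $V_{e(t)+\zeta}$. Its Higgs bundle is $(E\otimes_BM_\zeta,t\theta)$, so $E\otimes_BM_\zeta$ is pro-finite-\'etale by (A). As $\zeta$ was arbitrary, Lemma~\ref{Z}(ii) shows that every $\Si(V_z)$ is a pro-finite-\'etale Higgs bundle. A last application of (A) gives the claim.
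\end{proof}

\section{Spectral families of representations}

In this section we prove Theorem~\ref{key} and Corollary~\ref{curves}.

\subsection{The nilpotent case}

\begin{Proposition}\label{nilp}
Let $K$ be large and suppose that $\theta(\partial)$ is nilpotent for every local section $\partial$ of $\Om^\vee$. If $(E,t\theta)$ comes from a representation $\rho_t$ for every $t\in K$, then all $\rho_t$ have the same semisimplification.
\end{Proposition}

\begin{proof}
The $\theta(\partial)$ generate a nilpotent ideal $I\subseteq B$, and $s(\tau)$ comes from $H^1_\proet(X,\nu^*I)$ by (H1). So $\exp(t\,s(\tau))$ is given by a finite series. It defines a section of $P\to\G_a$ through the identity, and hence $h\colon Z\to\G_a$ is an isomorphism.

By Proposition~\ref{large}(i), the function $t\mapsto\tr\rho_t(g)$ is entire. Each $\rho_t$ preserves a lattice because $\pi$ is compact, so this function is bounded by $1$. It is therefore constant.
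\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
Choose linearly independent $\alpha,\beta\in H^0(X,\Om)$ and consider on $\O_X^3$ the Higgs field
\[
\theta=\begin{pmatrix}0&\alpha&0\\ \beta&0&\alpha\\0&-\beta&0\end{pmatrix}.
\]
Its characteristic polynomial is $\lambda^3$, and it kills no non-zero vector of $K^3$. Suppose that every $(\O^3,t\theta)$ came from a representation $\rho_t$. Since $\rho_0$ is trivial, $\rho_1$ would have a non-zero invariant vector by Proposition~\ref{nilp}. This would give a non-zero map $(\O,0)\to(\O^3,\theta)$, which is impossible. So some $(\O^3,t\theta)$ with $t\ne0$ does not come from a representation. For small $t$ it does, by Lemma~\ref{small}.
\end{proof}

\subsection{An estimate for large Higgs fields}\label{s:estimate}

Here $K$ is arbitrary. Let $D=\Spa(K\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle)$. We trivialise Tate twists by a compatible system of $p$-power roots of unity. For $\omega=\sum a_i\,dT_i/T_i$, let $\|\omega\|$ be the maximum of the Gauss norms of the $a_i$.

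Let $F$ be the completed residue field at the Gauss point of $D$. Let $C$ be its completed algebraic closure and $\cG$ its absolute Galois group. The fibre $V_C$ of a $v$-vector bundle $V$ on $D$ is a $C$-vector space with a continuous semilinear action of $\cG$.

\begin{Lemma}\label{line}
Let $L$ be a $v$-line bundle on $D$ with $\|\HTlog L\|>1$. For every non-zero $u\in L_C$ there is $g\in\cG$ with $|g(u)/u-1|>|p|^2$.
\end{Lemma}

\begin{proof}
Write $\omega=\HTlog L=\sum a_i\,dT_i/T_i$. The toric tower $D_\infty\to D$, obtained by adjoining all $p$-power roots of the $T_i$, has group $\Z_p^d$ with standard generators $\gamma_i$. So does the extension $F_\infty=F(T_1^{1/p^\infty},\dots,T_d^{1/p^\infty})$ of $F$. Let $c\colon\Z_p^d\to\O(D)$ be the homomorphism $\gamma_i\mapsto a_i$, which we also view as a cocycle $\cG\to F$.

For large $N$, the cocycle $\exp(p^Nc)$ defines a $v$-line bundle with $\HTlog=p^N\omega$. This is the usual identification of $dT_i/T_i$ with the Kummer class of $T_i$; a different sign convention would only replace $c$ by $-c$. By \eqref{htlog}, this bundle differs from $L^{p^N}$ by an analytic line bundle, whose fibre at $C$ has a $\cG$-invariant generator.

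Suppose the lemma fails for $u$. Then $b(g)=\log(g(u)/u)$ is a continuous cocycle with values in $p^2\O_C$. By the previous paragraph, there is $w\in C^\times$ with
\[
\exp(p^Nb(g))=\exp(p^Nc(g))\,g(w)/w\qquad(g\in\cG).
\]
Write $w=w_0\exp(y_0)$ with $w_0$ algebraic over $F$ and $y_0\in p^2\O_C$. Taking logarithms shows that $b-c$ is a coboundary on the stabiliser of $w_0$. Restriction to an open subgroup is injective on $H^1(\cG,C)$, so there is $y\in C$ with
\[
c(g)-b(g)=g(y)-y\qquad(g\in\cG).
\]

For $g$ fixing $F_\infty$ this gives $|g(y)-y|\le|p|^2$. Ax's theorem \cite{Ax} says that an element algebraic over $F_\infty$ whose conjugates lie within distance $\delta$ of it lies within $|p|^{-p/(p-1)^2}\delta$ of an element of $F_\infty$. We apply it to an algebraic element close to $y$. Since $p/(p-1)^2\le2$, we obtain $y'\in F_\infty$ with $|y-y'|\le1$. Hence
\[
|a_i-(\gamma_i(y')-y')|\le1 .
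\]
The monomials $T^m$ with $m\in(\Z[1/p]\cap[0,1))^d$ form an orthonormal $F$-basis of $F_\infty$. The coefficient of $1$ in $\gamma_i(y')-y'$ is zero. So $|a_i|\le1$ for all $i$, a contradiction.
\end{proof}

\begin{Proposition}\label{decouple}
Suppose that $D$ is embedded as an open subspace of $X$. Let $\rho\colon\pi\to\GL_n(\O_K)$ be a representation and suppose that $V=V_\rho|_D$ decomposes as $V_1\oplus V_2$. Assume that each $V_i$ is a successive extension of $v$-line bundles, and that
\[
\|\HTlog L_1-\HTlog L_2\|>1
\]
whenever $L_1$ occurs in $V_1$ and $L_2$ occurs in $V_2$. Then for every $\wt y\in\wt X(K)$ above $D$, the projector $\Pi$ onto $V_1$ along $V_2$ satisfies
\[
\|\Pi(\wt y)\|\le|p|^{-2n^2}\qquad\text{in }M_n(K).
\]
\end{Proposition}

\begin{proof}
Let $N$ be a successive extension of $j$ line bundles as in Lemma~\ref{line}. Equip $N_C$ with the norm of any $\cG$-stable finite free $\O_C$-lattice. Subspaces and quotients inherit such lattices. Put $\delta(u)=\sup_g\|g(u)-u\|$. We claim that
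\begin{equation}\label{gap}
\|u\|\le|p|^{-2j}\,\delta(u)\qquad(u\in N_C).
\end{equation}
For $j=1$ this is Lemma~\ref{line}. In general, write $0\to N'\to N\to L\to0$. The image of $u$ in $L_C$ has norm at most $|p|^{-2}\delta(u)$. Lift it to $u''\in N_C$ of the same norm. Then $u-u''\in N'_C$ and $\delta(u-u'')\le|p|^{-2}\delta(u)$, so \eqref{gap} follows by induction.

Any lift of $\Spa(C)\to D$ to $\wt X$ identifies $V_C$ with $C^n$, and the lattice $\O_C^n$ is $\cG$-stable. Choose a projector $\Pi_0$ of $V_C$ onto $V_{1,C}$ of norm at most $1$. Then $u=\Pi-\Pi_0$ lies in the fibre of $N=\Hom(V/V_1,V_1)\subseteq\End(V)$. Since $\Pi$ is $\cG$-invariant, we have $\delta(u)\le1$. By hypothesis \eqref{gap} applies to $N$, and so $\|\Pi\|\le|p|^{-2n^2}$ on $V_C$.

The entries of $\Pi$ are functions on $D\times_X\wt X$, and we have bounded them at all points above the Gauss point. On the affinoid perfectoid space $D_\infty\times_X\wt X$ they are uniform limits of functions on finite \'etale covers of $D$. The Shilov boundary of each such cover lies above the Gauss point. Hence the bound holds everywhere.
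\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $\rho$ be the given representation, on a space $W$ of dimension $n$. We identify $V_\rho$ with $V_{e(1)}$.

Let $I$ be the nilradical of $B$. There is a dense Zariski open $X^\circ\subseteq X$ over which $B/I$ is finite \'etale and all $I^jE/I^{j+1}E$ are locally free. Let $y\in X^\circ(K)$. It has arbitrarily small open neighbourhoods isomorphic to $D$: take a polydisc in which $y=(1,\dots,1)$. On a small such $D$ we have $B/I=\O_D^m$. The primitive idempotents lift uniquely to $\Pi_1,\dots,\Pi_m\in B(D)$. The section $\tau$ maps to a tuple of forms $(\eta_1,\dots,\eta_m)$, which are pairwise distinct because $\tau$ generates $B$.

After shrinking $D$, each $\Pi_iE$ is a successive extension of copies of $\O_D$ on which $B$ acts through the $i$-th factor of $B/I$. By (H1) and (H2), the summand $\Pi_iV_z$ of $V_z|_D$ is then a successive extension of $v$-line bundles with $\HTlog=h(z)\eta_i$.

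\emph{Step 1: the projectors are uniformly bounded.}
Fix $\wt y\in\wt X(K)$ above $y$, an index $i$, and $g\in\pi$. By Proposition~\ref{large}(i), the function
\[
f(z)=\tr(\Pi_i(\wt y)\rho_z(g))
\]
is analytic on $Z$. Choose $r$ so large that $e(1)\in Z_r$ and $r\|\eta_i-\eta_j\|>1$ for all $j\ne i$. If $|h(z)|=r$, then Proposition~\ref{decouple} applies to any lattice stable under $\rho_z$, and gives $|f(z)|\le|p|^{-2n^2}$. The affinoid subset $\{|h|=r\}$ of $Z_r$ contains the Shilov boundary, so the same bound holds on all of $Z_r$. At $z=e(1)$ we obtain
\[
|\tr(\Pi_i(\wt y)\rho(g))|\le|p|^{-2n^2}.
\]
This bound does not depend on $\wt y$, $D$, $i$ or $g$. As $\rho$ is irreducible, $\rho(\pi)$ spans $\End(W)$. Hence all the $\Pi_i(\wt y)$, for all $\wt y$ above $X^\circ$, lie in one bounded subset of $\End(W)$.

\emph{Step 2: we have $m=1$.}
The sum $Q=\sum_i\Pi_i\otimes\Pi_i$ does not depend on the order of the idempotents. It is the restriction of a section of $B\otimes B$ over $X^\circ$, namely the idempotent lifting that of the diagonal in $(B/I)\otimes(B/I)$. So $Q$ acts on $E\otimes E$ and on $V_\rho\otimes V_\rho$ over $X^\circ$.

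Let $U\subseteq X$ be an affinoid open on which $E$ is free. On a quasi-compact pro-\'etale cover of $U\times_X\wt X$ that trivialises $M_{e(1)}$, we have a $B$-linear isomorphism $\nu^*E\cong V_\rho=W\otimes\O$. Its matrix and the inverse matrix are bounded. By Step~1, the matrix of $Q$ on $E\otimes E$ is therefore bounded on $U\cap X^\circ$. Bounded functions on a smooth rigid space extend across nowhere dense analytic subsets \cite{Bar}. Thus $Q$ extends to an endomorphism of $E\otimes E$ on $X$.

By density, this extension commutes with $B\otimes B$. It therefore induces an endomorphism of $V_\rho\otimes V_\rho$ on $X$, that is, a $\pi$-invariant element of $\End(W)\otimes\End(W)$. Evaluation at $\wt y$ shows that this element is $\sum_i\Pi_i(\wt y)\otimes\Pi_i(\wt y)$. Its contractions with linear forms on the second factor make up the algebra spanned by the $\Pi_i(\wt y)$. So $\pi$ normalises this algebra and permutes its primitive idempotents $\Pi_i(\wt y)$. An open subgroup fixes them all. Since $\rho$ is strongly irreducible, $m=1$.

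\emph{Step 3: the nilpotent part vanishes.}
Put $\eta=\frac1n\tr\theta$. By Step~2, the field $\theta-\eta$ is nilpotent on $X^\circ$, hence on $X$. For every $t\in K$, the bundle
\[
\Si^{-1}(E,t(\theta-\eta))=V_{e(t)}\otimes L_{-t\eta}
\]
is pro-finite-\'etale by Lemma~\ref{small}(ii). By Proposition~\ref{nilp}, the representations for $t=0$ and $t=1$ have the same semisimplification. The one for $t=1$ is a twist of $\rho$, so it is irreducible and the two are isomorphic. Thus $(E,\theta-\eta)\cong(E,0)$, which means that $\theta=\eta$.
\end{proof}

\section{The $p$-adic Corlette--Simpson correspondence}

We can now prove Theorem~\ref{main}. We first restate condition (B).

\begin{Lemma}\label{Bprime}
Condition {\rm(B)} is equivalent to:
\begin{enumerate}
\item[\rm(B$'$)] For every connected finite \'etale cover $X'\to X$, every strongly irreducible representation of $\pi_1(X')$ has scalar Higgs field.
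\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (B$'$) and let $\rho$ have semisimple monodromy. On a finite \'etale cover its monodromy group is connected. There it is a sum of strongly irreducible representations with trivial determinant. The $v$-vector bundle of each summand has the form $\nu^*F\otimes L_\eta$. Applying $\HTlog$ to its determinant gives $\eta=0$.

Assume (B) and let $\rho$ be strongly irreducible on $X'$. The identity component of its monodromy group acts irreducibly, so it is reductive with scalar centre. Hence $\End(\rho)$ has semisimple monodromy. So does its induction to $\pi$. Indeed, on an open normal subgroup the induction is a sum of conjugates of $\End(\rho)$, and the radical of its connected monodromy group acts trivially on each of them. Now $\End(\rho)$ is a summand of the restriction of its induction. By (B), its Higgs field $[\theta,-]$ vanishes, so $\theta$ is scalar.
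\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a Higgs bundle \emph{virtually scalar} if, on some connected finite \'etale cover, it is a successive extension of Higgs bundles $(F,\eta)$ with $F$ pro-finite-\'etale and $\eta$ scalar. This property is preserved by scaling the Higgs field. A virtually scalar Higgs bundle is pro-finite-\'etale by \S\ref{s:pfe}. It also comes from a representation: on the cover, its $v$-vector bundle is a successive extension of the bundles $\nu^*F\otimes L_\eta$, which are pro-finite-\'etale by Lemma~\ref{small}(ii).

Assume (B), and let $\rho$ be any representation. Pass to a cover on which its monodromy group is connected. All Jordan--H\"older factors $\rho'$ are then strongly irreducible. By (B$'$), we have $\Si(V_{\rho'})=(F,\eta)$ with $\eta$ scalar, and $\nu^*F=V_{\rho'}\otimes L_{-\eta}$ is pro-finite-\'etale. So $\Si(V_\rho)$ is virtually scalar, and in particular pro-finite-\'etale.

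Conversely, let $(E,\theta)$ be pro-finite-\'etale. By Lemma~\ref{small}(i), some $(E,t\theta)$ with $t\neq0$ comes from a representation. It is virtually scalar by the previous paragraph. Hence so is $(E,\theta)$, which therefore comes from a representation. As $\Si$ is fully faithful, this proves (A).

Now let $K$ be large and assume (A). We check (B) directly. Let $\rho$ have semisimple monodromy, and let $q\colon X'\to X$ be a connected finite \'etale Galois cover on which it is a sum of strongly irreducible representations with trivial determinant.

We claim that (A) holds on $X'$. The equivalence $\Si$ commutes with $q^*$, hence also with its right adjoint $q_*$. Since $q^*q_*V$ is the sum of the Galois conjugates of $V$, an analytic or $v$-vector bundle $V$ on $X'$ is pro-finite-\'etale if and only if $q_*V$ is. The claim follows by applying (A) to $q_*V$.

Let $(E,\theta)$ be the Higgs bundle of one of the summands on $X'$. By (A), the bundle $E$ is pro-finite-\'etale. By Proposition~\ref{large}(ii), its spectral family consists of representations. Theorem~\ref{key} shows that $\theta$ is scalar. As the determinant of the summand is trivial, $\theta=0$. This proves (B).
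\end{proof}

\begin{Remark}\label{scaling}
Over any $K$, statement (A) holds if and only if the class of Higgs bundles coming from representations is stable under $\theta\mapsto t\theta$ for all $t\in K$, including $t=0$. Indeed, $t=0$ gives one inclusion in (A), and Lemma~\ref{small}(i) gives the other. So if $K$ is large and (B) fails, no condition on $E$ alone describes this class.
\end{Remark}

\section{The case of projective varieties}\label{s:proj}

It remains to prove Theorem~\ref{proj}. Here $K$ is arbitrary, $X$ is projective, and $\pi$ is the profinite completion of $\Gamma$. We need two lemmas. The first uses reduction modulo $p$ in the manner of \cite{DW}.

\begin{Lemma}\label{stable}
Let $E$ be a pro-finite-\'etale analytic vector bundle on $X$. Then its Chern classes are numerically trivial. If the representation $E(\wt X)$ is irreducible, then $E$ is slope stable.
\end{Lemma}

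\begin{proof}
First let $X$ be a curve and $E\to F$ a quotient bundle. It defines a $\pi$-equivariant map $\varphi$ from $\wt X$ to a Grassmannian of $W=E(\wt X)$. We claim that $\deg F\ge0$, and that $\varphi$ is constant if $\deg F=0$. In that case $F$ comes from a quotient representation of $W$.

Passing to an exterior power, we may assume that $F$ is a line bundle. In genus zero $E$ is trivial and the claim is clear. Otherwise $\wt X$ is a perfectoid tilde-limit of the finite \'etale covers of $X$ \cite[\S5]{BGH}, so locally on $\wt X$ the functions coming from these covers are dense. Fix a basis $w_1,\dots,w_n$ of $W$. By approximating it, we find a connected finite \'etale cover $X'$, a finite cover of $X'$ by quasi-compact opens $U_j$, and bases of $E|_{U_j}$ that differ from $(w_i)$ by matrices in $1+pM_n(\O^+)$.

The images of these bases in $F$ define maps $U_j\to\mathbb P^{n-1}$. Choose a proper flat formal model of $X'$ with reduced special fibre in which the $U_j$ come from formal opens and these maps extend. The images of the bases then generate a line bundle $\mathcal F$ that is a model of $F$. Their reductions glue to $n$ sections generating $\mathcal F$ on the special fibre. Hence $\deg F\ge0$. If $\deg F=0$, these sections define a constant map from the connected special fibre to projective space. Then one of the $w_i$ generates $F$ on all of $\wt X$. So $\varphi$ lands in an affine space, and it is constant because $\O(\wt X)=K$.

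In any dimension, the claim shows that $E$ and $E^\vee$ are nef. Such a bundle has numerically trivial Chern classes \cite[Corollary~1.19]{DPS}. Suppose $E$ has a torsion-free quotient of degree at most zero and of rank strictly between $0$ and $\operatorname{rk}E$. Restrict it to a general complete intersection curve. The fundamental group of this curve surjects onto $\pi$, so the claim shows that $E(\wt X)$ is reducible.
\end{proof}

\begin{Lemma}\label{jordan}
For each $n$ there is an integer $J(n)$ with the following property. If an $n$-dimensional representation of a group over an algebraically closed field of characteristic zero is irreducible on all subgroups of index at most $J(n)$, then it is irreducible on all subgroups of finite index.
\end{Lemma}

\begin{proof}
Let $H$ be the Zariski closure of the image. It permutes the at most $n$ isotypic components of $H^0$, so for $J(n)\ge n$ there is only one. Write the space as $W_1\otimes W_2$, with $H^0$ acting irreducibly on $W_1$ and trivially on $W_2$. The finite group $H/H^0$ acts projectively on $W_2$. By Jordan's theorem, a subgroup of index bounded in terms of $n$ fixes a line in $W_2$. For $J(n)$ large this forces $\dim W_2=1$, so $H^0$ acts irreducibly.
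\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
Assume (C). The restriction to $\Gamma$ of a representation of $\pi$ is defined over a finitely generated field, which embeds in $\C$. So its image is virtually solvable, and so is the Zariski closure. This gives (B).

Assume (B), and suppose that (C) fails. Then some complex monodromy group has a non-solvable identity component. By Lemma~\ref{Bprime}, condition (B) passes to finite \'etale covers. After replacing $X$ by one, we may thus assume that there is a strongly irreducible representation $\Gamma\to\SL_n(\C)$ with $n\ge2$.

Let $\Gamma'$ be the intersection of the subgroups of $\Gamma$ of index at most $J(n)$. It has finite index and defines a cover $X'\to X$. Let $M$ be the moduli scheme of rank $n$ representations of $\Gamma$ with trivial determinant that are absolutely irreducible on $\Gamma'$. It is open in the Betti moduli scheme of \cite[\S2.1]{dJE}, and of finite type over $\Z$. By Lemma~\ref{jordan}, its points in characteristic zero are the strongly irreducible representations of rank $n$ with trivial determinant. In particular $M(\C)\ne\emptyset$. For a prime $\ell$, let $\Sigma_\ell\subseteq M(\overline\Q_\ell)$ consist of the representations that extend continuously to $\pi$.

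\emph{Step 1: the set $\Sigma_p$ injects into the set of isolated points of $M(\C)$ that are unitary.}

Let $\mathcal N$ be the moduli space over $k$ of rank $n$ Higgs bundles on $X_k$ with vanishing Chern classes, trivial determinant and trace-free Higgs field, whose pullback to $X'$ is stable. It has a universal family \'etale locally. The complex Corlette--Simpson correspondence is a homeomorphism $\mathcal N(\C)\cong M(\C)$, under which the locus $\theta=0$ corresponds to the unitary representations \cite{Sim92,Sim94}.

Let $\rho\in\Sigma_p$, viewed over $K$. Its Higgs field is scalar by (B$'$), hence zero because $\det\rho=1$. So $V_\rho=\nu^*E$. By Lemma~\ref{stable}, $(E,0)$ is a point of $\mathcal N(K)$. Distinct $\rho$ give distinct points. We show that these points are isolated. They are then defined over $k$, and Step~1 follows.

Let $(E',\theta')\in\mathcal N(K)$ be close to $(E,0)$ in the topology of $K$. By Proposition~\ref{open}, the bundle $E'$ is pro-finite-\'etale. By Theorem~\ref{main}, $(E',\theta')$ comes from a representation $\rho'$. A subrepresentation of $\rho'$ on $X'$ gives a pro-finite-\'etale Higgs subbundle, which has degree zero. So stability on $X'$ implies that $\rho'$ is irreducible on $\Gamma'$, hence strongly irreducible. By (B$'$), the trace-free field $\theta'$ is scalar, so $\theta'=0$.

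Thus the Higgs field vanishes on every irreducible component of $\mathcal N$ through $(E,0)$. If one of these had positive dimension, then $M(\C)$ would contain a non-empty open subset without isolated points consisting of unitary representations. On this subset, the trace of $g^{-1}$ is the complex conjugate of the trace of $g$. Both are holomorphic, so both are locally constant. Finitely many traces separate the points of $M(\C)$, so the subset is discrete. This is a contradiction.

\emph{Step 2: if $M(\C)$ has at least $N$ points, then so does $\Sigma_\ell$, for every prime $\ell$.}

We use the following result of de Jong--Esnault \cite[\S2.2]{dJE}, which rests on de Jong's conjecture as proved by Gaitsgory. Let $\lambda\geq3$ be a prime and let $\bar\rho\in M(\F_\lambda)$ be a point at which $M_{\mathrm{red}}$ is smooth over $\Z$. Spread $X$ out over a finitely generated ring, and let $X_s$ be a smooth closed fibre whose characteristic does not divide $|\GL_n(\F_\lambda)|$. Then $\bar\rho$ has a lift over $\overline\Z_\lambda$ with trivial determinant that comes, through the specialisation map, from a lisse sheaf on $X_s$ after a finite extension of constants.

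Choose $N$ distinct $\overline\Q$-points of the smooth locus of $M_{\mathrm{red}}$. Reduce them at a large prime $\lambda$ that splits completely in their field of definition. This gives $N$ distinct points $\bar\rho$ as above. Choose $s$ of characteristic prime to $\ell\cdot|\GL_n(\F_\lambda)|$ such that $X'\to X$ also has good reduction at $s$. After extending constants and twisting by constant characters, we obtain $N$ lisse $\overline\Q_\lambda$-sheaves on $X_s$ with trivial determinant. They are geometrically irreducible on $X'_s$ and geometrically pairwise non-isomorphic.

Fix an isomorphism $\overline\Q_\lambda\cong\overline\Q_\ell$. By the theorem of Lafforgue, Deligne and Drinfeld \cite{Dri}, these sheaves have $\ell$-adic companions, that is, lisse sheaves with the same characteristic polynomials of Frobenius. Passing to companions preserves determinants, irreducibility and non-isomorphism, and commutes with finite \'etale pullback (compare \cite[\S3]{EG}). Geometric irreducibility means irreducibility after all finite extensions of constants. Two geometrically irreducible sheaves with trivial determinant are geometrically isomorphic if and only if they become isomorphic after such an extension. So the companions are again geometrically irreducible on $X'_s$ and geometrically pairwise non-isomorphic. Pulling back along the surjective specialisation map gives $N$ points of $\Sigma_\ell$.

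\emph{Step 3: conclusion.}

The space $M(\C)$ has only finitely many isolated points. By Step~1 and Step~2 for $\ell=p$, it is therefore finite and all its points are unitary. By Step~2 again, $\Sigma_\ell=M(\overline\Q_\ell)$ for every $\ell$. So the traces of any $\rho\in M(\C)$ are algebraic integers in a fixed number field. All their complex conjugates have absolute value at most $n$, because $M(\C)$ is stable under $\operatorname{Aut}(\C)$. Hence $\rho$ has only finitely many traces. As $\rho(\Gamma)$ spans the matrix algebra, it follows that $\rho(\Gamma)$ is finite. This contradicts strong irreducibility in rank $n\ge2$, and proves (C).

The last assertion of the theorem follows from Theorem~\ref{main}, since (C) is unchanged by extending $K$ and every $K$ has a large extension.
\end{proof}

\section{Open questions}

The argument leaves the following points undecided.
\begin{enumerate}
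\item Does (A) imply (B) over every $K$, in particular over $\C_p$? Both parts of Proposition~\ref{large} use non-classical points of $Z$.
\item Suppose that $K$ is large and (B) fails. Is there always a pro-finite-\'etale Higgs bundle that does not come from a representation? Corollary~\ref{curves} shows this for curves. In general, Theorem~\ref{main} only shows that one of the two inclusions in (A) fails.
\item Is there a geometric description of (B) for spaces that are not projective?
\end{enumerate}

\begin{thebibliography}{BGH+22}

\bibitem[Ax70]{Ax} J.~Ax. Zeros of polynomials over local fields---the Galois action. \emph{J. Algebra} 15 (1970), 417--428.

\bibitem[Bar76]{Bar} W.~Bartenwerfer. Der erste Riemannsche Hebbarkeitssatz im nichtarchimedischen Fall. \emph{J. reine angew. Math.} 286/287 (1976), 144--163.

\bibitem[BGH+22]{BGH} C.~Blakestad, D.~Gvirtz, B.~Heuer, D.~Shchedrina, K.~Shimizu, P.~Wear, Z.~Yao. Perfectoid covers of abelian varieties. \emph{Math. Res. Lett.} 29 (2022).

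\bibitem[Cam04]{Cam} F.~Campana. Orbifolds, special varieties and classification theory. \emph{Ann. Inst. Fourier} 54 (2004), 499--630.

\bibitem[dJE24]{dJE} J.~de Jong, H.~Esnault. Integrality of the Betti moduli space. \emph{Trans. Amer. Math. Soc.} 377 (2024). arXiv:2211.03857.

\bibitem[DPS94]{DPS} J.-P.~Demailly, T.~Peternell, M.~Schneider. Compact complex manifolds with numerically effective tangent bundles. \emph{J. Algebraic Geom.} 3 (1994), 295--345.

\bibitem[DW05]{DW} C.~Deninger, A.~Werner. Vector bundles on $p$-adic curves and parallel transport. \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 553--597.

\bibitem[Dri12]{Dri} V.~Drinfeld. On a conjecture of Deligne. \emph{Mosc. Math. J.} 12 (2012), 515--542.

\bibitem[EG18]{EG} H.~Esnault, M.~Groechenig. Cohomologically rigid local systems and integrality. \emph{Selecta Math.} 24 (2018), 4279--4292.

\bibitem[Fal05]{Fal} G.~Faltings. A $p$-adic Simpson correspondence. \emph{Adv. Math.} 198 (2005), 847--862.

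\bibitem[Heu22]{Heu22} B.~Heuer. Line bundles on rigid spaces in the $v$-topology. \emph{Forum Math. Sigma} 10 (2022).

\bibitem[Heu25]{Heu25} B.~Heuer. A $p$-adic Simpson correspondence for smooth proper rigid varieties. \emph{Invent. Math.} 240 (2025), 261--312.

\bibitem[HMW23]{HMW} B.~Heuer, L.~Mann, A.~Werner. The $p$-adic Corlette--Simpson correspondence for abeloids. \emph{Math. Ann.} 385 (2023). arXiv:2107.09403.

\bibitem[HWZ23]{HWZ} B.~Heuer, A.~Werner, M.~Zhang. $p$-adic Simpson correspondences for principal bundles in abelian settings. arXiv:2308.13456.

\bibitem[HX24]{HX} B.~Heuer, D.~Xu. $p$-adic non-abelian Hodge theory for curves via moduli stacks. arXiv:2402.01365.

\bibitem[Moc16]{Moc} T.~Mochizuki. Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces. \emph{J. Topol.} 9 (2016), 1021--1073.

\bibitem[Sch13]{Sch13} P.~Scholze. $p$-adic Hodge theory for rigid-analytic varieties. \emph{Forum Math. Pi} 1 (2013), e1.

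\bibitem[Sch17]{Sch17} P.~Scholze. \'Etale cohomology of diamonds. arXiv:1709.07343.

\bibitem[Sim92]{Sim92} C.~Simpson. Higgs bundles and local systems. \emph{Publ. Math. IH\'ES} 75 (1992), 5--95.

\bibitem[Sim94]{Sim94} C.~Simpson. Moduli of representations of the fundamental group of a smooth projective variety I, II. \emph{Publ. Math. IH\'ES} 79 (1994), 47--129, and 80 (1994), 5--79.

\bibitem[Sol24]{Sol} T.~Solovera e Nery. On the unipotent $p$-adic Simpson correspondence. arXiv:2403.04565.

\bibitem[Xu22]{Xu} D.~Xu. Parallel transport for Higgs bundles over $p$-adic curves. arXiv:2201.06697.

\bibitem[XZ26]{XZ} D.~Xu, X.~Zhu. $p$-adic representations for rank-two nilpotent Higgs bundles. arXiv:2611.39643.

\end{thebibliography}
\end{document}
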